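\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfe}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Harm}{\operatorname{Harm}}

\title{A short proof of the classification of tight $9$-designs on two concentric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bannai and Bannai that a tight Euclidean $9$-design on two concentric spheres consists of two regular octagons in the plane. For $n\ge3$, counting yields one integrality condition for each sphere, and these conditions fail at the prime $2$ or at the prime $3$.
\end{abstract}

\section{Introduction}

Euclidean $t$-designs were introduced by Neumaier and Seidel \cite{NS} as a weighted version, on several concentric spheres, of the spherical designs of Delsarte, Goethals and Seidel \cite{DGS}. Their size is bounded below by an inequality of M\"oller \cite{M}, and a design meeting the bound is called tight. Tight $5$- and $7$-designs on two spheres are treated in \cite{B,BB1}, and Bajnok \cite{Baj} constructed tight designs of every strength in the plane. See \cite{BBZ} for a survey.

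The same objects occur in numerical analysis, since a positive cubature formula of degree $t$ for a spherically symmetric integral is a Euclidean $t$-design. A formula of degree $9$ is minimal, in the sense of Cools and Schmid \cite{CS}, if it attains M\"oller's bound. Its nodes are then the origin and a tight $9$-design on two spheres \cite{HS,BBHS}. Hirao and Sawa \cite{HS} ruled out such formulas for several classical integrals. For degrees $13$ and $21$ see \cite{HNSV}.

Bannai and Bannai \cite{BB3} settled the case $t=9$ completely. Their proof, the only one we know of, uses the coherent configuration carried by the design \cite{BB2} and an integrality condition coming from a strongly regular graph on each sphere. It treats separately the case where one layer is a tight spherical $7$-design. In the other case it checks $n=23$, $2399$ and $235223$ individually, and compares expressions in nested radicals for $n>300000$.

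Our proof uses a different integer. The squared inner products between the two layers, scaled to the unit sphere, take only two values, so they define a matrix of signs. We compute the Hamming distances between its rows. The sum of the two possible distances is a simple rational function of $n$ and the sizes of the layers (Proposition \ref{pro:int}), and a few lines of arithmetic at the primes $2$ and $3$ finish the proof. No estimates or exceptional dimensions occur. The only facts we quote are standard ones on spherical harmonics.

The preparatory steps are known, and we include short proofs of them. Proposition \ref{pro:anti} is a case of \cite[Theorem 2.3.6]{BBHS}, and its method goes back to M\"oller. Proposition \ref{pro:orth} is the usual reproducing kernel argument, as in \cite[Lemma 1.7]{B} and \cite[Section 3]{BB3}. Proposition \ref{pro:square} and equation \eqref{eq:quad} appear in \cite{BB3}; compare also the work on stiff configurations in \cite{BKN}. Congruences derived from design identities were used for tight spherical designs in \cite{BMV,NV}. What we add is Proposition \ref{pro:int} and the argument following it.

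We assume $n\ge2$ throughout. The theorem to be proved is the following.

\begin{theo}[Bannai--Bannai \cite{BB3}]\label{theo:main}
Suppose that $(X,w)$, with $X=X_1\cup X_2$, is a tight $9$-design on two concentric spheres in $\R^n$ with positive radii $r_1\ne r_2$. Then:
\begin{enumerate}
\item $X=-X$.
\item For all $x\in X_1$ and $y\in X_2$, the number $x\cdot y/(r_1r_2)$ is a zero of the Gegenbauer polynomial
\[
Q_4(t)=\frac{n(n+6)}{24}\bigl((n+2)(n+4)t^4-6(n+2)t^2+3\bigr).
\]
\item $n=2$, and after a rotation of $\R^2=\mathbb C$,
\[
X_1=\{r_1\zeta^{2k}\mid 0\le k\le7\},\qquad
X_2=\{r_2\zeta^{2k+1}\mid 0\le k\le7\},
\]
where $\zeta=\exp(\pi\sqrt{-1}/8)$. The weight is a constant $w_i$ on $X_i$, and $w_2=(r_1/r_2)^8w_1$.
\end{enumerate}
Conversely, the weighted sets in {\rm(3)} are tight $9$-designs.
\end{theo}

By the description of the nodes recalled above, this gives the following, as in \cite{BB3}.

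\begin{cor}
No spherically symmetric integral on $\R^n$ with $n\ge3$ has a minimal cubature formula of degree $9$ in the sense of Cools and Schmid.
\end{cor}

\section{Definitions and basic facts on tight $9$-designs}

Write $\int f$ for the average of $f$ over the unit sphere of $\R^n$, and $\Harm_l$ for the space of homogeneous harmonic polynomials of degree $l$. Put
\[
d=\dim(\Harm_0\oplus\Harm_2)=\frac{n(n+1)}2,\qquad
h=\dim\Harm_4=\frac{(n-1)n(n+1)(n+6)}{24}.
\]
Then $h+d=\binom{n+3}{4}$. The spaces $\Harm_l$ are mutually orthogonal on the unit sphere. Choose orthonormal bases $\varphi_1,\dots,\varphi_d$ of $\Harm_0\oplus\Harm_2$ and $\psi_1,\dots,\psi_h$ of $\Harm_4$. For unit vectors $x,y$, the addition formula \cite{DGS} gives
\begin{equation}\label{eq:add}
\sum_a\varphi_a(x)\varphi_a(y)=R(x\cdot y),\qquad
\sum_b\psi_b(x)\psi_b(y)=Q_4(x\cdot y),
\end{equation}
where $R(t)=\frac n2\bigl((n+2)t^2-1\bigr)$. Note that $R(1)=d$ and $Q_4(1)=h$. For unit vectors $x,x'$ we also have the following averages over $y$:
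\begin{equation}\label{eq:mom}
\int(x\cdot y)^2=\frac1n,\qquad
\int(x\cdot y)^2(x'\cdot y)^2=\frac{1+2(x\cdot x')^2}{n(n+2)}.
\end{equation}

Let $S=S_1\cup S_2$, where $S_1,S_2$ are spheres about the origin with distinct positive radii $r_1,r_2$. Let $X\subset S$ be a finite set with both layers $X_i=X\cap S_i$ nonempty, and let $w\colon X\to\R_{>0}$. Put $w(X_i)=\sum_{x\in X_i}w(x)$. From now on, $\{i,j\}=\{1,2\}$.

\begin{dfe}[\cite{NS}]
The pair $(X,w)$ is a \emph{Euclidean $9$-design} if every polynomial $f$ of degree at most $9$ satisfies
\begin{equation}\label{eq:des}
\sum_{x\in X}w(x)f(x)=w(X_1)\int f(r_1y)+w(X_2)\int f(r_2y).
\end{equation}
\end{dfe}

Let $\mathcal P_4^*$ be the space of even polynomials of degree at most $4$, and $\mathcal P_4^*(S)$ its restriction to $S$. By the harmonic decomposition, $\mathcal P_4^*(S)$ consists of one copy of $\Harm_4$ and two copies of $\Harm_0\oplus\Harm_2$. So its dimension is $h+2d$.

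\begin{dfe}
The design is \emph{tight} if it attains M\"oller's bound, that is, if $|X|=2\dim\mathcal P_4^*(S)=2(h+2d)$.
\end{dfe}

In what follows, $(X,w)$ is a tight $9$-design on $S$.

\begin{pro}\label{pro:anti}
If $x\in X$, then $-x\in X$ and $w(-x)=w(x)$.
\end{pro}

\begin{proof}
Give $\R^X$ the inner product $\langle f,g\rangle=\sum_x w(x)f(x)g(x)$, and let $E\subset\R^X$ be the restriction of $\mathcal P_4^*$ to $X$. If $f\in\mathcal P_4^*$ vanishes on $X$, then \eqref{eq:des} applied to $f^2$ shows that $f$ vanishes on $S$. Hence $\dim E=|X|/2$.

Odd polynomials have average zero, so \eqref{eq:des} gives $\ell E\subset E^\perp$ for every linear form $\ell$. Fix a linear form $\ell_0$ with no zero on $X$. Comparing dimensions, we get $\ell_0E=E^\perp$. Therefore $E$ is closed under multiplication by each function $\ell/\ell_0$.

Let $x\in X_i$. For each $y\in X\setminus\R x$, choose a linear form $\ell_y$ with $\ell_y(y)=0\ne\ell_y(x)$. The function
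\[
g(z)=(\|z\|^2-r_j^2)\prod_{y\in X\setminus\R x}\frac{\ell_y(z)}{\ell_0(z)}
\]
lies in $E$. It is even, is nonzero at $x$, and vanishes on $X\setminus\{\pm x\}$. Setting $w(-x)=0$ if $-x\notin X$, we obtain
\[
0=\langle g,\ell_0\rangle=g(x)\ell_0(x)\bigl(w(x)-w(-x)\bigr).
\]
So $w(-x)=w(x)>0$.
\end{proof}

Choose one point from each antipodal pair in $X_i$ and divide it by $r_i$. Call the resulting set of unit vectors $Y_i$, and put
\[
m_i=|Y_i|,\qquad e_i=m_i-d.
\]
Tightness says that $m_1+m_2=h+2d$, or equivalently $e_1+e_2=h$.

\begin{pro}\label{pro:orth}
The following hold.
\begin{enumerate}
\item $e_i>0$. The weight is a constant $w_i$ on $X_i$, and $r_i^8w_im_i/e_i$ does not depend on $i$.
\item $\sum_{y\in Y_i}f(y)=m_i\int f$ for every even polynomial $f$ of degree at most $6$.
\item $Q_4(x\cdot y)=0$ for $x\in Y_1$ and $y\in Y_2$.
\item $e_iQ_4(x\cdot y)+hR(x\cdot y)=0$ for distinct $x,y\in Y_i$.
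\end{enumerate}
\end{pro}

\begin{proof}
Let $Y$ be the disjoint union of $Y_1$ and $Y_2$. For $y\in Y_i$ put $\mu(y)=c\,r_i^8w(r_iy)$, where $c>0$ is chosen so that $\sum_{y\in Y}\mu(y)=1$. Put $\lambda_i=\sum_{y\in Y_i}\mu(y)>0$. For even polynomials $f$ we have
\begin{equation}\label{eq:mu}
\sum_{y\in Y_i}\mu(y)f(y)=\lambda_i\int f\quad(\deg f\le6),\qquad
\sum_{y\in Y}\mu(y)f(y)=\int f\quad(\deg f\le8).
\end{equation}
Indeed, on the unit sphere we may take $f$ homogeneous of degree $6$ or $8$, respectively. Then apply \eqref{eq:des} to $(\|z\|^2-r_j^2)f(z)$ in the first case and to $f$ in the second.

By \eqref{eq:mu}, the $2d+h$ functions
\[
\lambda_1^{-1/2}\,1_{Y_1}\varphi_a,\qquad \lambda_2^{-1/2}\,1_{Y_2}\varphi_a,\qquad \psi_b
\]
on $Y$ are orthonormal with respect to $\mu$. Since $|Y|=2d+h$, their values multiplied by $\sqrt{\mu}$ form a square orthogonal matrix. By \eqref{eq:add}, orthogonality in the other direction gives (3), together with
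\begin{equation}\label{eq:dual}
Q_4(x\cdot y)+\frac{R(x\cdot y)}{\lambda_i}=\frac{\delta_{x,y}}{\mu(x)}\qquad(x,y\in Y_i).
\end{equation}
Taking $x=y$ shows that $\mu$ is constant on $Y_i$, hence equal to $\lambda_i/m_i$ there, and that $h\lambda_i+d=m_i$. Thus $e_i=h\lambda_i$, and (1) follows. Now \eqref{eq:mu} gives (2), and \eqref{eq:dual} gives (4).
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

Part (1) of the theorem is contained in Proposition \ref{pro:anti}. Since $Q_4$ is even, part (2) is Proposition \ref{pro:orth}(3).

Let $n=2$. Then $d=3$ and $h=2$, so $e_1=e_2=1$. Hence $|X_1|=|X_2|=8$ and $r_1^8w_1=r_2^8w_2$. As $Q_4(\cos\theta)=2\cos4\theta$, the angle between a point of $X_1$ and a point of $X_2$ is an odd multiple of $\pi/8$. Rotate so that $r_1\in X_1$. Then the eight points of $X_2$ must be the points $r_2\zeta^{2k+1}$, and in turn those of $X_1$ must be the points $r_1\zeta^{2k}$.

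For the converse, test \eqref{eq:des} on the monomials $z^a\bar z^b$ with $a+b\le9$. The case $a=b$ is trivial. If $a\ne b$, the right side is zero, and so is the sum over each octagon unless $\{a,b\}=\{0,8\}$. In that case the left side is $8w_1r_1^8-8w_2r_2^8=0$. The design has $16=2(h+2d)$ points, so it is tight.

\medskip
It remains to derive a contradiction from $n\ge3$, which we now assume. Solving $Q_4(x\cdot y)=0$ for $x\in Y_i$ and $y\in Y_j$ gives
\begin{equation}\label{eq:sign}
(x\cdot y)^2=\frac3{n+4}+\frac\Delta2\,\varepsilon(x,y),\qquad
\varepsilon(x,y)=\pm1,\qquad
\Delta=\frac{2\sqrt{6(n+1)(n+2)}}{(n+2)(n+4)}.
\end{equation}
We regard $\varepsilon$ as a matrix with rows indexed by $Y_i$ and columns indexed by $Y_j$.

\begin{pro}\label{pro:square}
All rows of $\varepsilon$ have the same sum, and $(n+1)(n+2)=6k^2$ for some integer $k$.
\end{pro}

\begin{proof}
Sum \eqref{eq:sign} over $y\in Y_j$. By Proposition \ref{pro:orth}(2) and \eqref{eq:mom},
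\[
\frac\Delta2\sum_{y\in Y_j}\varepsilon(x,y)=m_j\Bigl(\frac1n-\frac3{n+4}\Bigr).
\]
The right side does not depend on $x$. It is rational, and it is nonzero because $n\ne2$. So $\Delta$ is rational, and $6(n+1)(n+2)$ is the square of an integer, necessarily a multiple of $6$.
\end{proof}

\begin{pro}\label{pro:int}
For both $(i,j)=(1,2)$ and $(i,j)=(2,1)$, the number
\[
T_i=\frac{(n+4)\,m_j}{6n}\Bigl(1+\frac{n(n-1)}{4e_i}\Bigr)
\]
is an integer.
\end{pro}

\begin{proof}
Take distinct $x,x'\in Y_i$ and put $s=(x\cdot x')^2<1$. The rows $x$ and $x'$ of $\varepsilon$ have the same sum, so they differ in an even number $2D$ of places. By \eqref{eq:sign}, Proposition \ref{pro:orth}(2) and \eqref{eq:mom},
\[
2D\Delta^2=\sum_{y\in Y_j}\bigl((x\cdot y)^2-(x'\cdot y)^2\bigr)^2=\frac{4m_j(1-s)}{n(n+2)}.
\]
Hence
\begin{equation}\label{eq:D}
D=\frac{(n+4)^2m_j}{12n(n+1)}\,(1-s)\in\mathbb Z.
\end{equation}
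By Proposition \ref{pro:orth}(4), $s$ is a root of
\begin{equation}\label{eq:quad}
(n+2)(n+4)s^2-6(n+2)s+3+\frac{n(n^2-1)}{2e_i}\bigl((n+2)s-1\bigr)=0.
\end{equation}

Two different roots occur as the pair $x,x'$ varies, by Gerzon's argument \cite{LS}. Indeed, if only one value $s$ occurred, the symmetric matrices $xx^{\mathsf T}$ with $x\in Y_i$ would have the positive definite Gram matrix $(1-s)I+sJ$, where $J$ is the all-ones matrix. This would give $m_i\le d$, contrary to $e_i>0$.

So \eqref{eq:D} holds for both roots $s,s'$ of \eqref{eq:quad}. Reading off their sum, we find
\[
(1-s)+(1-s')=2-\frac1{n+4}\Bigl(6-\frac{n(n^2-1)}{2e_i}\Bigr)
=\frac{2(n+1)}{n+4}\Bigl(1+\frac{n(n-1)}{4e_i}\Bigr).
\]
Thus $T_i$ is the sum of the two integers \eqref{eq:D}.
\end{proof}

By Proposition \ref{pro:square}, $3$ divides $n+1$ or $n+2$. We treat the two cases in turn, writing $v_p$ for the $p$-adic valuation.

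\medskip\noindent
{\bf Case I, $3\mid n+2$.}
Here $n\equiv1$ and $d\equiv1\pmod3$. We first note the implication
\begin{equation}\label{eq:imp}
v_3(e_i)<v_3(n-1)\quad\Longrightarrow\quad 3\mid m_j.
\end{equation}
Indeed, the hypothesis makes $1+n(n-1)/(4e_i)$ a $3$-adic unit, so that $0\le v_3(T_i)=v_3(m_j)-1$.

Since $v_3(e_1+e_2)=v_3(h)=v_3(n-1)-1$, the hypothesis of \eqref{eq:imp} holds for some $i$, say $i=1$. So $3\mid m_2$. Then $e_2=m_2-d$ is prime to $3$, and \eqref{eq:imp} with $i=2$ gives $3\mid m_1$. However,
\[
m_1+m_2=\binom{n+3}4+d=\frac{n(n+3)}4\,k^2+d\equiv k^2+1\not\equiv0\pmod3,
\]
a contradiction.

\medskip\noindent
{\bf Case II, $3\mid n+1$.}
The coprime numbers $n+1$ and $n+2$ have product $6k^2$, so $n+2$ is a square or twice a square. The latter is impossible because $n+2\equiv1\pmod3$. Hence $n+2=a^2$ and $n+1=6b^2$ with integers $a,b$. Then $a$ is odd, and so $n\equiv3\pmod4$.

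It follows that $4e_i+n(n-1)\equiv2\pmod4$, and therefore
\[
0\le v_2(T_i)=v_2(m_j)-v_2(e_i)-2.
\]
In particular $v_2(m_j)>v_2(e_i)$. Since $m_j+e_i=h+d$, we conclude that
\[
v_2(e_1)=v_2(e_2)=v_2(h+d).
\]
Two integers with equal $2$-adic valuation have a sum of larger valuation, so $v_2(h)=v_2(e_1+e_2)>v_2(h+d)$. However,
\[
\frac h{h+d}=\frac{(n-1)(n+6)}{(n+2)(n+3)},
\]
and on the right both the numerator and the denominator are congruent to $2$ modulo $4$. So $v_2(h)=v_2(h+d)$, a contradiction.

\medskip
Both cases are impossible, so $n=2$. This proves Theorem \ref{theo:main}. \qed

\end{document}
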